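\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\init}{in}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\D}{\mathcal{D}}

\title{Rational surfaces without extremal K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct rational surfaces with no holomorphic vector fields that admit no extremal metric in any K\"ahler class, answering a question of Martinez-Garcia. Such surfaces exist precisely in Picard number at least eight. We also settle the existence problem for weak del Pezzo surfaces: such a surface has a cscK metric in some class if and only if it is the plane, the quadric or an iterated blowup of the del Pezzo surface of degree six. The main tool is a polygon with a signed boundary measure, from which we obtain a destabilizing filtration for every polarization.
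\end{abstract}

\maketitle

\section{Introduction}

Calabi \cite{Cal} proposed extremal metrics, and in particular constant scalar curvature K\"ahler (cscK) metrics, as canonical representatives of K\"ahler classes. The coarsest form of the existence problem lets the class vary, and asks which compact complex manifolds carry such a metric at all. For del Pezzo surfaces, the answer follows from Tian's work on K\"ahler--Einstein metrics and from the Matsushima--Lichnerowicz theorem, which forces a cscK rational surface to have reductive connected automorphism group.

\begin{theorem}[\cite{Tian,Mat,Lic}]\label{thm:tian}
A del Pezzo surface admits a cscK metric if and only if its automorphism group is reductive, that is, unless it is the blowup of $\PP^2$ at one or two points.
\end{theorem}

It is natural to ask whether automorphisms are the only obstruction on an arbitrary rational surface. In a \emph{fixed} class they are not, as Ross--Thomas \cite{RT} showed (see also \cite{CMG}). The freedom to choose the class is considerable, however. Gluing methods use it to produce cscK metrics on many rational surfaces \cite{AP,RS,Tip}, including all iterated blowups of del Pezzo surfaces of degree at most five. In the other direction, Levine's surfaces without extremal metrics \cite{Lev} are obstructed by their vector fields, and the examples of Burns--de Bartolomeis \cite{BdB} (see also \cite{ATF}) are ruled over curves of higher genus.

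Martinez-Garcia \cite{MG} calls a manifold \emph{totally unstable} if none of its K\"ahler classes contains a cscK metric. He determined the totally unstable rational surfaces of Picard number at most three. He then asked which rational surfaces are totally unstable \cite[Question 1.7]{MG}, and whether a totally unstable rational manifold can have reductive $\Aut^0$ \cite[Question 1.9]{MG}. We answer the second question with surfaces for which $\Aut^0$ is trivial, and we answer the first for weak del Pezzo surfaces.

\subsection{Main results}

All surfaces are smooth, projective and complex. We say that $X$ \emph{dominates} $Y$ if there is a birational morphism $X\to Y$. We write $S_6$ for the blowup of $\PP^2$ at three non-collinear points.

\begin{theorem}\label{thm:main}
There is a rational surface of Picard number $\rho$ with no non-zero holomorphic vector field and no extremal K\"ahler metric if and only if $\rho\geq 8$. For each $\rho\geq8$, the surface may be chosen to be K-unstable for every polarization.
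\end{theorem}

The examples are explicit. The complement of the negative section in the Hirzebruch surface $\FF_2$ is covered by two affine planes, with coordinates $(t,y)$ and $(t',y')=(1/t,y/t^2)$. Let $X_r$ be the blowup of $\FF_2$ at $r$ distinct points of the affine line $t=0$, and at four successive infinitely near points of the parabola $t'=y'^2$ starting at $t'=y'=0$. Then $X_r$ has Picard number $r+6$, and it has the stated properties for all $r\geq2$. To our knowledge, no rational surface without vector fields was previously known to be totally unstable.

The bound on the Picard number rests on an existence result, in which the centers of the blowups are arbitrary and may be infinitely near.

\begin{theorem}\label{thm:existence}
Every surface that dominates $S_6$ admits a cscK metric.
\end{theorem}

A surface $X$ is \emph{weak del Pezzo} if $-K_X$ is nef and big. For these surfaces we prove a converse, which extends Theorem \ref{thm:tian}.

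\begin{theorem}\label{thm:wdp}
A weak del Pezzo surface admits a cscK metric if and only if it is $\PP^2$, is $\PP^1\times\PP^1$, or dominates $S_6$.
\end{theorem}

Existence was known when the anticanonical model is a K\"ahler--Einstein orbifold with finite automorphism group \cite{AP}, and Denisova--Dervan \cite{DD} recently gave explicit classes in that case. Theorem \ref{thm:wdp} makes no assumption on the anticanonical model. In low degree it can be stated in terms of the Dynkin type of the $(-2)$-curves.

\begin{corollary}\label{cor:types}
A weak del Pezzo surface of degree at most three is totally unstable if and only if its type occurs in the following table.
\[
\begin{array}{c|l}
K_X^2&\text{type}\\ \hline
3&\mathrm A_5,\quad \mathrm A_5+\mathrm A_1,\quad \mathrm D_5,\quad \mathrm E_6\\
2&\mathrm A_7,\quad \mathrm D_6,\quad \mathrm D_6+\mathrm A_1,\quad \mathrm E_6,\quad \mathrm E_7\\
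1&\mathrm D_8,\quad \mathrm E_7,\quad \mathrm E_7+\mathrm A_1,\quad \mathrm E_8
\end{array}
\]
\end{corollary}

\subsection{Strategy of the proof}

The difficulty is to treat every K\"ahler class when no vector field is available. We do this in two steps.

First, we show that the initial monomials of the section ring are the same for a whole interval of monomial valuations. They fill out a polygon $Q$, and concave functions on $Q$ with slopes in a prescribed range define finitely generated filtrations. The Donaldson--Futaki invariant is given by a formula like Donaldson's toric formula \cite{Don02}, but with a boundary measure that can vanish or be negative on some edges.

Second, we find a destabilizing function. For $X_r$, the polygon is the region $0\leq j\leq\psi(w)$ under a concave graph, and the relevant function is $\psi(w)/2-j$ or one of its tangent functions. On a toric surface with a single Demazure root, this function corresponds to the average of the Loewy filtration of Codogni--Dervan \cite{CD} and the socle filtration, as computed by Ito \cite{Ito}. In our case the root $t\partial_y$ has poles on $X_r$, but the filtration still exists. The remaining weak del Pezzo surfaces require two further estimates on $Q$ and a choice of ruling that depends on the class.

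For existence, we degenerate to a toric surface, choose a class on it in which the Futaki invariant has a non-degenerate zero, and deform back.

\subsection{Structure of the paper}

Section \ref{sec:prelim} states the results we quote and introduces admissible surfaces, a class that contains the $X_r$. Section \ref{sec:unstable} proves that admissible surfaces are totally unstable. Section \ref{sec:main} proves Theorem \ref{thm:existence}, describes the surfaces that do not dominate $S_6$, and deduces the other main results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Obstructions and existence results}

On a rational surface $X$, the K\"ahler classes are the ample $\R$-divisor classes. For such a class $L$, put
\[
V=L^2/2,\qquad p=-K_X\cdot L .
\]
Suppose that $L$ is integral, and write $R_k=H^0(X,kL)$. A finitely generated decreasing multiplicative filtration $\mathcal F$ of $\bigoplus_k R_k$ defines a test configuration by the Rees construction (see \cite{WN,Sz}). If the sum of its jumping numbers on $R_k$ is $b_0k^3+b_1k^2+O(k)$, then its Donaldson--Futaki invariant is
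\[
\mathrm{DF}(\mathcal F)=\frac{b_0p/2-b_1V}{V^2}.
\]
The pair $(X,L)$ is \emph{K-unstable} if this is negative for some test configuration. If the sum of the squared jumping numbers is $c_0k^4+O(k^3)$, we put $\|\mathcal F\|^2=c_0-b_0^2/V$.

\begin{theorem}[\cite{Don05}]\label{thm:calabi}
There is a universal constant $C>0$ such that, if $\|\mathcal F\|>0$, every K\"ahler form $\omega\in c_1(L)$ satisfies
\[
\|\mathrm{scal}(\omega)-\overline{\mathrm{scal}}\|_{L^2(\omega)}\geq -C\,V\,\mathrm{DF}(\mathcal F)/\|\mathcal F\|.
\]
\end{theorem}

Now let $Y$ be a toric surface with torus $T$, and let $\Pi\subset\R^2$ be the moment polygon of a K\"ahler class. With $d\sigma$ the lattice measure on $\partial\Pi$, put
\[
\mathcal L_\Pi(f)=\int_{\partial\Pi}f\,d\sigma-\frac{\sigma(\partial\Pi)}{\mathrm{area}(\Pi)}\int_\Pi f .
\]
Evaluating $\mathcal L_\Pi$ on the coordinate functions gives the Futaki invariant $\Fut\in\R^2$ of the class \cite{Don02}.

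\begin{theorem}[\cite{Don09}]\label{thm:toric}
If $\Fut=0$ and $\mathcal L_\Pi(f)>0$ for every non-affine convex function $f$, then the class contains a cscK metric.
\end{theorem}

We also use the following case of the deformation theorem of LeBrun--Simanca.

\begin{theorem}[\cite{LS}]\label{thm:LS}
Suppose that $\Aut^0(Y)=T$, and that $Y$ has a cscK class at which the derivative $d\Fut:H^{1,1}(Y,\R)\to\R^2$ is surjective. Then every sufficiently small deformation of $Y$ admits a cscK metric.
\end{theorem}

\subsection{Rulings}\label{subsec:rulings}

A \emph{base point} of a birational morphism $X\to Y$ is a point of $Y$ over which it is not an isomorphism. A \emph{ruling} is a morphism $X\to\PP^1$ with general fiber $\PP^1$. A \emph{minimal model} of a ruling is obtained by choosing a component of multiplicity one in each fiber and contracting the others; every such choice is possible.

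We use the following standard facts. Any two minimal models are joined by a chain of minimal models, each obtained from the previous one by an elementary transformation at a base point. Let $Z$ be a section. Such a transformation lowers $Z^2$ by one if its center lies on $Z$, and raises $Z^2$ by one otherwise. Changes in different fibers are independent, and their effects on $Z^2$ add. A minimal model on which $Z^2=0$ is $\PP^1\times\PP^1$.

\subsection{Admissible surfaces}

Let $Z$ be the negative section of $\FF_2$, and let $X\to\FF_2$ be a birational morphism with no base point on $Z$. We name two kinds of fibers.
\begin{itemize}
\item A fiber has type $\sP_r$, for $r\geq0$, if it is obtained by blowing up $r$ distinct points.
\item A fiber has type $\sJ_N$, for $N\geq2$, if it is obtained by blowing up $N$ successive infinitely near points of a smooth germ that is simply tangent to the fiber.
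\end{itemize}
In a fiber of type $\sJ_N$, the exceptional curves form a chain $E_1,\dots,E_N$, and the original fiber meets $E_2$. The curve $E_N$ is a $(-1)$-curve, and all other components are $(-2)$-curves. The original fiber and $E_1$ have multiplicity one, and the others have multiplicity two.

\begin{definition}\label{def:admissible}
The morphism $X\to\FF_2$ is a \emph{presentation of type} $(\Phi,\sJ_N)$ if the fibers over $0$ and $\infty$ have types $\Phi$ and $\sJ_N$, and all other fibers are smooth. It is \emph{admissible} if either
\begin{enumerate}[(a)]
\item $N\leq4$, and $\Phi$ is $\sP_r$ with $r$ arbitrary or $\sJ_{N'}$ with $N'\leq4$; or
\item $N\geq5$, $\Phi\in\{\sP_0,\sP_1,\sP_2,\sJ_2\}$, and there are at most seven blowups in total.
\end{enumerate}
A surface is \emph{admissible} if it has an admissible presentation.
\end{definition}

Thus $X_r$ is admissible of type $(\sP_r,\sJ_4)$. After an automorphism $y\mapsto y+c_0+c_2t^2$, the base point in each fiber of type $\sJ$ is the origin of its chart.

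Let $F$ be the fiber class, and let $e_\nu$ and $e'_\nu$ be the total transforms of the exceptional divisors over $\infty$ and $0$. We write a K\"ahler class as
\[
L=b(Z+2F)+aF-\sum x_\nu e_\nu-\sum z_\nu e'_\nu .
\]
Positivity on $Z$ and on the fiber components gives
\[
a>0,\qquad x_1>\dots>x_N>0,\qquad x_1+x_2<b .
\]
If $\Phi=\sJ_{N'}$, the $z_\nu$ satisfy the same inequalities. If $\Phi=\sP_r$, we number the points so that $z_1\geq\dots\geq z_r>0$, and we have $\sum z_\nu<b$. Missing multiplicities are taken to be zero. Writing $(x)_+=\max(x,0)$, put
\[
\tau=(x_1-x_2-\dots-x_N)_+,\qquad
\ell=\begin{cases}(z_1-z_2-\dots-z_{N'})_+&\text{if }\Phi=\sJ_{N'},\\ z_1-z_2&\text{if }\Phi=\sP_r.\end{cases}
\]

In case (b), we adapt the presentation to the class. Here $K_X^2\geq1$, so $-K_X$ is effective by Riemann--Roch and $p>0$.

\begin{lemma}\label{lem:switch}
If $X$ has a presentation as in \textup{(b)}, then for each K\"ahler class it has one with $2\ell\leq p$.
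\end{lemma}

\begin{proof}
Suppose that $2\ell>p$. Then $\Phi\neq\sP_0$, so $N\in\{5,6\}$. Let $F_0$ and $F_\infty$ be the strict transforms of the two original fibers, and let the $E_\nu$ be the exceptional curves over $\infty$. Put
\[
\widetilde F=E_1+E_3+2(E_2+F_\infty+Z+F_0+e'_2),
\]
where $e'_2=0$ if $\Phi=\sP_1$. This configuration is that of a fiber of type $\sJ_5$ if $\Phi=\sP_1$, and of type $\sJ_6$ otherwise. It contracts to a smooth rational curve of square zero, so it is a fiber of a ruling. The $(-2)$-curve $E_4$ is a section. Contracting the fiber components disjoint from $E_4$ gives a new morphism $X\to\FF_2$, with $N-4$ blowups outside $\widetilde F$.

The curve $E_5$ lies in another fiber and meets $E_4$. If $N=5$, this fiber has type $\sP_1$, with exceptional class $\widetilde F-e_5$. If $N=6$, then $E_5^2=-2$, so the fiber has type $\sP_2$ or $\sJ_2$, with exceptional classes $e_6$ and $\widetilde F-e_5$. In both cases we have a new presentation as in (b). Since
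\[
\widetilde F-e_5-\dots-e_N=2Z+4F-\sum e_\nu-2e'_1=-K_X-e'_1+e'_2,
\]
the new value of $\ell$ is $|p-\ell|$. This is less than $p/2$ or equal to $\ell-p$, so finitely many repetitions prove the lemma.
\end{proof}

\section{Instability of admissible surfaces}\label{sec:unstable}

This section proves the following result.

\begin{theorem}\label{thm:unstable}
An admissible surface is K-unstable for every polarization, and none of its K\"ahler classes contains a cscK metric.
\end{theorem}

Throughout, we fix a K\"ahler class $L$ and an admissible presentation, with $2\ell\leq p$ in case (b).

\subsection{Initial ideals}

We first work in one chart, whose coordinates we call $(t,y)$. For a monomial $t^iy^j$, put
\[
w=i+j,\qquad u=2i+j .
\]
For irrational $\gamma$ and a non-zero polynomial $f$, let $\init_\gamma(f)$ be the exponent $(i,j)$ of the monomial of $f$ that minimizes $\gamma w-j$. When $L$ is integral, let $I\subset\C[t,y]$ be the ideal of polynomials that have the multiplicities prescribed by $L$ at the centers in this chart.

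For a fiber of type $\sJ_N$ with multiplicities $x_\nu$, put $\phi_\nu=x_1+\dots+x_\nu$ and
\[
A(u)=\max\Big(\phi_1,\frac u2\Big),\qquad
B(u)=\max\Big(0,\ \max_{3\leq\nu\leq N}\frac{\phi_\nu-u}{\nu-2}\Big).
\]

\begin{lemma}\label{lem:initial}
The set $\init_\gamma(I)\subset\Z_{\geq0}^2$ equals the following set $M$, and the complement of $M$ has $\dim\C[t,y]/I$ elements.
\begin{enumerate}[(i)]
\item For type $\sP_r$ and $\gamma<1$,
\[
M=\Big\{j\geq\sum_\nu(z_\nu-i)_+\Big\}.
\]
\item For type $\sJ_N$, with either $N\leq4$ and $\gamma<2$, or $N\leq7$ and $-1<\gamma<2$,
\[
M=\big\{u\geq\phi_2,\ \ w\geq\lceil A(u)\rceil+\lceil B(u)\rceil\big\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If the points are $(0,q_\nu)$, then
\[
I=\bigoplus_i t^i\prod_\nu(y-q_\nu)^{(z_\nu-i)_+}\C[y].
\]
On each summand, $\init_\gamma$ selects the highest power of $y$.

(ii) The orders of $(t,y)$ are $(1,1)$ along $E_1$ and $(2,1)$ along $E_\nu$ for $\nu\geq2$. The ideal $I$ is defined by $\ord_{E_\nu}\geq\phi_\nu$ for all $\nu$. Take a Weierstrass equation of the germ, and discard the monomials with $u\geq\max(N,3)$. This gives a polynomial
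\[
U=y^2+ct+c_1ty+c_2t^2+c_3t^2y+c_4t^3,\qquad c\neq0,
\]
with $\ord_{E_\nu}U\geq\nu$, where $c_2=c_3=c_4=0$ if $N\leq4$. In the stated ranges of $\gamma$, the initial monomial of $U$ is $y^2$.

Thus $t^iy^{j-2m}U^m$ has initial exponent $(i,j)$. It belongs to $I$ provided that
\begin{equation}\label{eq:m}
0\leq m\leq j/2,\qquad w-m\geq\phi_1,\qquad u+(\nu-2)m\geq\phi_\nu\quad(2\leq\nu\leq N).
\end{equation}
Since $j/2=w-u/2$, such an integer $m$ exists exactly when $(i,j)\in M$. Hence $M\subset\init_\gamma(I)$.

The ideal $I$ contains all monomials of large degree, so its colength is the number of exponents outside $\init_\gamma(I)$. By the Hoskin--Deligne formula \cite[Section 4.7]{CA}, this colength is $\sum x_\nu(x_\nu+1)/2$, which does not depend on the germ. It therefore suffices to prove $M=\init_\gamma(I)$ for the germ $U=y^2+t=0$.

In this case $I$ is graded by $u$, and $\ord_{E_\nu}U=\nu$. A homogeneous element of $I$ is a constant times a product of factors $t$, $y$ and $y^2+c't$ with $c'\neq0$. Replacing each factor of the last kind by $U$ preserves the initial exponent and does not lower any $\ord_{E_\nu}$. So the initial exponent satisfies \eqref{eq:m} for some $m$.
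\end{proof}

\subsection{A formula for the Donaldson--Futaki invariant}

Dropping the ceilings in Lemma \ref{lem:initial} defines a convex region $M_\R\subset\R_{\geq0}^2$, which makes sense for real classes as well. We follow its boundary in the $(w,j)$-plane, from large $j$ down to $j=0$. Slopes always mean $dj/dw$. The first edge is $i=0$, of slope $1$, and it ends below the height $j=b$.

For type $\sP_r$, there follow edges of slope $\nu/(\nu-1)$ for $\nu=r,\dots,2$, and then a vertical edge of length $\ell$. We call the edge of slope $\nu/(\nu-1)$ $C_\nu$. Its lattice length is $z_\nu-z_{\nu+1}$, which may be zero. The boundary reaches $j=0$ at $w=z_1$.

For type $\sJ_N$, there follows the edge $u=\phi_2$, of slope $2$, and then the graph $w=A(u)+B(u)$. The boundary reaches $j=0$ at $w=\max(\phi_1,\phi_N/2)$. The possible edges of the graph above $j=0$ are as follows.
\begin{equation}\label{eq:table}
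\begin{array}{c|c|l}
A'&B'&\text{edge}\\ \hline
0&-1/(\nu-2),\ \ 3\leq\nu\leq N&\text{slope }\nu\\
1/2&-1&\text{slope }4\\
1/2&-1/2&\text{vertical}\\
1/2&-1/(\nu-2),\ \ 5\leq\nu\leq N&\text{slope }-4/(\nu-4)\\
0&0&\text{vertical, of length }(2\phi_1-\phi_N)_+
\end{array}
\end{equation}
The region lies above the edges in the fourth row, which we call \emph{overhanging}. It lies below all the other slanted edges. If the last row has positive length, then the three middle rows do not occur.

The polygon of the class $b(Z+2F)+aF$ on $\FF_2$ is
\[
\Delta=\{0\leq j\leq b,\ i\geq0,\ i'\geq0\},\qquad i'=a+2b-2j-i .
\]
The section $t^iy^j$ becomes $t'^{\,i'}y'^{\,j}$ in the second chart. Since $i'+j=a+2b-w$, the picture at $\infty$ is the mirror image of the one just described.

Let $Q\subset\Delta$ be the set where $(i,j)$ and $(i',j)$ lie in the regions $M_\R$ for $0$ and $\infty$ respectively. Its top edge has length $a$. Let $d$ be the length of its bottom edge, that is, $a+2b$ minus the two values of $w$ at which the boundaries reach $j=0$. Since $p=2a+4b-\sum x_\nu-\sum z_\nu$, we have
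\begin{equation}\label{eq:p}
p=2d+\ell+\tau\qquad\text{unless $\Phi=\sP_r$ with $r\geq3$.}
\end{equation}
We check that $d>0$. If $N\leq4$ or $\tau>0$, then both values of $w$ are less than $b$, so $d>a$. Otherwise $2d=p-\ell\geq p/2$. By convexity, every horizontal slice of $Q$ has length at least $\min(a,d)$.

Call the non-vertical edges that bound $Q$ from above its \emph{upper edges}. Define a signed measure $\mu$ on $\partial Q$ as follows:
\begin{itemize}
\item $|dw|/(\nu-1)$ on the edges $C_\nu$;
\item $|dw|$ on the other upper edges and on the bottom edge;
\item $-|dw|$ on overhanging edges;
\item $|dj|$ on the vertical edges of lengths $\ell$ and $\tau$ described above, and zero on the vertical edges in the third row of \eqref{eq:table}.
\end{itemize}
Put
\[
\D(h)=\int_{\partial Q}h\,d\mu-\frac pV\int_Qh .
\]
Let $\mathcal E=[-2,2]$ if we are in case (a) and both fibers have type $\sJ$, and let $\mathcal E=[-1,2]$ otherwise. A function $h$ is \emph{allowed} if it is a minimum of finitely many functions $c-j-\varepsilon w$, with $c\in\R$ and $\varepsilon\in\mathcal E$.

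\begin{proposition}\label{prop:DF}
The area of $Q$ is $V$. If $\D(h)>0$ for some allowed function $h$, then $L$ contains no cscK metric. If moreover $L$ is rational, then $(X,L)$ is K-unstable.
\end{proposition}

\begin{proof}
We use only that $L$ is K\"ahler and $d>0$, which are open conditions. Suppose first that $L$ and $h$ are rational. After scaling, $L$ is integral and sufficiently divisible.

\emph{Initial exponents.} Let $\Gamma_k$ be the set of lattice points of $k\Delta$ that lie in both sets $M$ attached to $kL$. The complements of these two sets lie below the height $kb$. Up to a bounded distance, they lie on opposite sides of $kQ$, whose width is at least $k\min(a,d)$. They are therefore disjoint subsets of $k\Delta$. The space $R_k$ consists of the polynomials with exponents in $k\Delta$ that lie in both ideals. Counting conditions gives $\dim R_k\geq|\Gamma_k|$.

Let $\varepsilon\in\mathcal E$ be irrational. Minimizing $-j-\varepsilon w$ means taking $\init_{-\varepsilon}$ in the first chart and $\init_\varepsilon$ in the second. By Lemma \ref{lem:initial}, the initial exponent of every non-zero element of $R_k$ lies in $\Gamma_k$. The map $R_k\to\C^{\Gamma_k}$ that takes coefficients is thus injective, and hence bijective.

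Let $(s_m)_{m\in\Gamma_k}$ be the basis of $R_k$ corresponding to the standard basis. The initial exponent of $s_m$ must be $m$, for every irrational $\varepsilon\in\mathcal E$. Consequently,
\begin{equation}\label{eq:triangular}
h(m'/k)\geq h(m/k)\qquad\text{for every exponent $m'$ that occurs in $s_m$.}
\end{equation}

\emph{The filtration.} Let $q\geq1$ clear the denominators of $h$, and put $h_k(m)=qk\,h(m/k)\in\Z$. Let $\mathcal F^\lambda R_k$ consist of the sections all of whose exponents satisfy $h_k\geq\lambda$. This filtration is multiplicative, because $h$ is concave. By \eqref{eq:triangular}, the $s_m$ with $h_k(m)\geq\lambda$ form a basis of $\mathcal F^\lambda R_k$.

By \eqref{eq:m}, the semigroup $\{(k,m,\lambda):m\in\Gamma_k,\ \lambda\leq h_k(m)\}$ is a projection of the set of lattice points of a rational polyhedral cone. It is therefore finitely generated. Products of the sections attached to its generators realize every initial exponent of $\mathcal F^\lambda R_k$, so they span this space. Hence $\mathcal F$ is finitely generated.

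\emph{The weight.} We claim that, for every rational piecewise linear function $f$,
\begin{equation}\label{eq:sum}
\sum_{m\in\Gamma_k}f(m/k)=k^2\int_Qf+\frac k2\int_{\partial Q}f\,d\mu+O(1).
\end{equation}
For the sum over all lattice points of $kQ$, this is the usual trapezoid formula with the lattice measure in place of $\mu$ \cite[Section 4]{Don02}. The two measures agree except on the edges in \eqref{eq:table}, and these are the only places where $\Gamma_k$ differs from $kQ\cap\Z^2$.

Near such an edge, sum along the lines $u=\text{const}$, using the lattice coordinates $(u,w)$ of the relevant chart. If the first term lies beyond the boundary by $e$ on average, the trapezoid rule gives the boundary density $(1-2e)\,du$. The mean of $\lceil A\rceil-A$ is $A'/2$. The mean of $\lceil B\rceil-B$ is $(1+B')/2$ if $B'\neq0$, and zero otherwise. In the first four rows of \eqref{eq:table}, the density is therefore $-(A'+B')\,du$. This is $|dw|$ on upper edges, zero on vertical edges and $-|dw|$ on overhanging edges. In the last row, the density is $du=|dj|$. This proves \eqref{eq:sum}.

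Taking $f=1$ shows that $Q$ has area $V$; this extends to real classes by continuity. Taking $f=h$ and $f=h^2$ at leading order, and $f=h$ at the next order, gives
\[
\mathrm{DF}(\mathcal F)=-\frac{q\,\D(h)}{2V},\qquad \|\mathcal F\|=q\,\|h-\bar h\|_{L^2(Q)},
\]
where $\bar h$ is the mean of $h$ over $Q$. Allowed functions are uniform limits on $Q$ of rational allowed functions, so the statement on K-instability follows.

\emph{Real classes.} Suppose that $L$ contains a cscK form $\omega$. Approximate $\omega$ smoothly by K\"ahler forms in rational classes, and approximate $h$ by rational allowed functions. Both sides of the inequality in Theorem \ref{thm:calabi} are invariant under scaling. The left side tends to zero. Since $Q$ and $\mu$ depend continuously on the class, the right side tends to a positive multiple of $\D(h)/\|h-\bar h\|_{L^2(Q)}>0$. This is a contradiction.
\end{proof}

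\subsection{Finding destabilizing functions}

Translate $w$ so that the bottom edge of $Q$ is $[0,d]\times\{0\}$. Integration along vertical lines turns the definition of $\mu$ into
\begin{equation}\label{eq:mu}
\begin{split}
\int_{\partial Q}h\,d\mu={}&\int_Q\partial_jh+2\int_0^dh(w,0)\,dw+\int_0^\ell h(0,j)\,dj+\int_0^\tau h(d,j)\,dj\\
&-\sum_{\nu=3}^r\frac{\nu-2}{\nu-1}\int_{C_\nu}h\,|dw| .
\end{split}
\end{equation}
The last sum is present only when $\Phi=\sP_r$ with $r\geq3$.

If $N\leq4$ or $\tau>0$, there are no overhanging edges, so
\[
Q=\{0\leq w\leq d,\ 0\leq j\leq\psi(w)\}
\]
for a concave piecewise linear function $\psi$. Its slopes include $1$, $0$ and $-1$. We have $\psi(0)=\ell$ if $\ell>0$ or if we are in case (b), and $\psi(d)=\tau$ if $\tau>0$. In case (a), the description of the edges shows that
\begin{equation}\label{eq:slopes}
-\psi'/2\in\mathcal E .
\end{equation}

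\begin{lemma}\label{lem:root}
If $\Phi=\sP_r$ with $r\geq3$, then $h=\psi(w)/2-j$ is allowed and $\D(h)>0$.
\end{lemma}

\begin{proof}
The function is allowed by \eqref{eq:slopes}. Its integral over each vertical slice of $Q$ is zero. In \eqref{eq:mu}, the first two terms are $-V$ and $V$, and the next two vanish. Thus
\[
\D(h)=\sum_{\nu=3}^r\frac{\nu-2}{\nu-1}\int_{C_\nu}\frac\psi2\,|dw| .
\]
This is positive, because $C_r$ has lattice length $z_r>0$.
\end{proof}

In all other cases, the last sum in \eqref{eq:mu} is absent and a linear function destabilizes.

\begin{lemma}\label{lem:crossing}
Suppose that $\Phi$ is not $\sP_r$ with $r\geq3$, and that $N\leq4$ or $\tau>0$. Then $\D(-j-\varepsilon w)>0$ for some $\varepsilon\in\mathcal E$.
\end{lemma}

\begin{proof}
Put
\[
\Theta(w)=\ell+\int_0^w\Big(2-\frac pV\psi\Big).
\]
Then $\Theta(0)=\ell\geq0$, and $\Theta(d)=-\tau\leq0$ by \eqref{eq:p}. For a function $f$ of $w$ alone, \eqref{eq:mu} gives
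\[
\D(f)=\ell f(0)+\tau f(d)+\int_0^df\,\Theta'=-\int_0^df'\,\Theta .
\]
The computation in Lemma \ref{lem:root} now gives $\D(\psi/2-j)=0$. Therefore
\begin{equation}\label{eq:crossing}
\D(-j-\varepsilon w)=\frac12\int_0^d(\psi'+2\varepsilon)\,\Theta .
\end{equation}

The function $\Theta'$ is convex and non-constant, and its integral is at most zero. So it is negative on a non-empty interval and positive outside the closure of that interval. In view of the boundary values, there is $w_*\in[0,d]$ with $\Theta>0$ on $(0,w_*)$ and $\Theta<0$ on $(w_*,d)$.

Let $s$ be the left derivative of $\psi$ at $w_*$, or the right derivative if $w_*=0$. By concavity, $(\psi'-s)\Theta\geq0$. The inequality is strict on some interval, since $\psi$ is not affine. So $\varepsilon=-s/2$ makes \eqref{eq:crossing} positive. This proves the lemma in case (a), by \eqref{eq:slopes}. In case (b) we have $\psi'\leq2$, so it proves the lemma unless $s<-4$.

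Suppose then that we are in case (b) and $s<-4$. We show that $\varepsilon=2$ works. Since $\tau>0$, we have $0<w_*<d$ and $\Theta(w_*)=0$. Let $w_1<w_2<w_*$ be the points after which $\psi'<0$ and $\psi'<-4$ respectively. Put
\[
\alpha=2w_1+\int_{w_1}^{w_2}(\psi'+4),\qquad \beta=\int_{w_2}^d(-\psi'-4).
\]
The function $\Theta$ is convex on $[w_1,d]$, and hence decreasing on $[w_1,w_*]$. It is concave and non-negative on $[0,w_1]$, so its mean there is at least $\Theta(w_1)/2\geq\Theta(w_2)/2$. It follows that
\[
\int_0^{w_2}(\psi'+4)\,\Theta\geq\alpha\,\Theta(w_2).
\]
On $[w_2,w_*]$, the function $-\psi'-4$ is positive and non-decreasing, while $\Theta$ is decreasing with mean at most $\Theta(w_2)/2$. On $[w_*,d]$ we have $(\psi'+4)\Theta\geq0$. Chebyshev's integral inequality thus gives
\[
\int_{w_2}^d(\psi'+4)\,\Theta\geq-\frac\beta2\,\Theta(w_2).
\]
Finally, $\int_0^d(\psi'+2)=\tau-\ell+2d=p-2\ell\geq0$. Using $\psi'\leq2$, we obtain
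\[
\beta<\int_{w_2}^d(-\psi'-2)\leq\int_0^{w_2}(\psi'+2)\leq2\alpha .
\]
So \eqref{eq:crossing} is positive for $\varepsilon=2$.
\end{proof}

It remains to treat the polygons that may have overhanging edges.

\begin{lemma}\label{lem:overhang}
Suppose that $N\geq5$ and $\tau=0$. Then $\D(-j-\varepsilon w)>0$ for $\varepsilon=\ell/d\in[0,2]$.
\end{lemma}

\begin{proof}
Scale $L$ so that $d=1/2$. Then $p=1+\ell$ and $0\leq\ell\leq1$. Put $f=j+2\ell w$. By \eqref{eq:mu}, we have $\int f\,d\mu=V+p\ell/2$.

Let $g(\eta)$ be the length of the projection of $Q\cap\{f=\eta\}$ to the $w$-axis. Let $W(\eta)$ be the area of $Q\cap\{f\geq\eta\}$, so that $W'=-g$. Then
\[
V\,\D(-f)=p\int_Q\Big(f-\frac\ell2\Big)-V^2=\int_0^\infty G\,g\,d\eta,
\]
where $G(\eta)=p(\eta-\ell/2)-2(V-W(\eta))$.

The set $Q\cap\{f\leq\ell\}$ is the triangle with vertices $(0,0)$, $(1/2,0)$ and $(0,\ell)$. It has area $\ell/4$, and the mean of $f$ on it is $2\ell/3$. In particular, $G(\ell)=\ell^2/2$ and $g(\ell)=1/2$. Computing the contribution of the triangle and integrating the rest by parts, we get
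\begin{equation}\label{eq:three}
V\,\D(-f)=\frac{\ell^2(2\ell-1)}{48}+\frac{\ell^2}2W(\ell)+\int_\ell^\infty(p-2g)\,W\,d\eta .
\end{equation}

We next bound $g$. By the description of its edges, $Q$ satisfies
\[
0\leq w\leq\tfrac12+\theta j,\qquad j\leq\ell+sw .
\]
Here $\theta=N/4-1$, with $s=2$ if $N=5$ and $s=1$ otherwise. Thus $\theta s<1$. Also $\theta\ell\leq\ell/2$, because $\ell=0$ when $N=7$. Let $(w_-,j_-)$ and $(w_+,j_+)$ be the left and right endpoints of a level segment of $f$. Since $j_+\leq j_-$,
\begin{equation}\label{eq:g}
g=w_+-w_-\leq\tfrac12+\theta(\ell+sw_-)-w_-\leq\tfrac p2-(1-\theta s)w_- .
\end{equation}
So the integrand in \eqref{eq:three} is non-negative.

If $\ell=0$, then $w_->0$ for $\eta>0$, so the integral in \eqref{eq:three} is positive. If $\ell\geq1/2$, the first term is non-negative, and the second is positive because $Q$ is not a triangle. This proves the lemma in these two cases.

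Let $0<\ell<1/2$, and put $\delta=2\ell(1-2\ell)$. All upper edges have integer slopes, whereas the level lines of $f$ have slope $-2\ell\in(-1,0)$. For $\eta>\ell$, the left endpoint therefore moves along edges of slope at least $0$, so $dw_-/d\eta\leq1/(2\ell)$. The right endpoint moves along overhanging edges, vertical edges or upper edges of slope at most $-1$, so $dw_+/d\eta\geq-1/(1-2\ell)$. Hence $g'\geq-1/\delta$.

The maximum of $f$ is attained at a single vertex, where $g=0$. It follows that $W\geq\delta g^2/2$ for $\eta\geq\ell$, and in particular $W(\ell)\geq\delta/8$. Using \eqref{eq:g} and $1\geq-\delta g'$ once more,
\[
\int_\ell^\infty(p-2g)\,W\,d\eta\geq\frac{\delta^2}2\int_0^{1/2}(p-2g)\,g^2\,dg=\frac{\delta^2(1+4\ell)}{192}.
\]
Substituting in \eqref{eq:three} gives
\[
V\,\D(-f)\geq\frac{\ell^2(2\ell-1)}{48}+\frac{\ell^2\delta}{16}+\frac{\delta^2(1+4\ell)}{192}=\frac{\ell^3(1-2\ell)(1-\ell)}6>0 .\qedhere
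\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Given a K\"ahler class, choose the presentation using Lemma \ref{lem:switch} in case (b). One of Lemmas \ref{lem:root}, \ref{lem:crossing} and \ref{lem:overhang} provides an allowed function $h$ with $\D(h)>0$. Now apply Proposition \ref{prop:DF}.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Blowups of the sextic del Pezzo surface}

We prove existence by deforming a toric surface. Deformations of cscK toric surfaces were studied by Rollin--Tipler \cite{RTi}. Zhang \cite{Zha} uses degenerations of rational surfaces to toric ones to construct metrics of positive holomorphic sectional curvature.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
\emph{A toric degeneration.} Suppose that $X$ is obtained from $S_6$ by $n$ blowups, and let $T$ be the torus of $S_6$. Only finitely many toric surfaces are obtained from $S_6$ by at most $n$ blowups at $T$-fixed points. Choose a one-parameter subgroup of $T$ that has the same fixed points as $T$ on all of them.

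Start with the family $S_6\times\C\to\C$ and the diagonal $\C^*$-action. Place the first center in the fiber over $1$. The closure of its orbit is an invariant section, which meets the central fiber at a $T$-fixed point. Blow up this section, and repeat with the remaining centers. We obtain a smooth projective family whose non-zero fibers are isomorphic to $X$, and whose central fiber $Y$ is an iterated toric blowup of $S_6$.

We have $T\subset\Aut^0(Y)\subset\Aut^0(S_6)=T$. By Theorem \ref{thm:LS}, it suffices to find a cscK class on $Y$ at which $d\Fut$ is surjective.

\emph{The Futaki invariant.} Let $H$ be the pullback to $Y$ of $-K_{\PP^2}$. Its polygon $\Pi_0$ is a triangle with vertices $v_1,v_2,v_3$ summing to zero, and its sides are at lattice distance one from the origin. Let $e_1,e_2,e_3$ be the exceptional classes of $S_6\to\PP^2$. The map $\Fut$ is a rational function of the class, and it is regular near $H$. Cutting the corners of $\Pi_0$ gives
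\[
\Fut\Big(H-\sum x_\nu e_\nu\Big)=-\sum x_\nu v_\nu+O(|x|^2).
\]
At $x_1=x_2=x_3=\eta$, the Futaki invariant vanishes by symmetry. For small $\eta>0$, its derivative in $(x_1,x_2)$ is invertible there.

Now add a small positive multiple of an ample class on $Y$, and correct $x_1$ and $x_2$ by the implicit function theorem. The resulting class is a sum of a nef class and an ample class, so it is K\"ahler. We thus obtain K\"ahler classes converging to $H$ at which $\Fut=0$ and $d\Fut$ is surjective.

\emph{Stability.} Let $\Pi$ be the polygon of such a class, placed so that $\Pi\to\Pi_0$. Let $\lambda_e$ be the lattice distance from the origin to an edge $e$. Then $\lambda_e\to1$ for three of the edges. The other edges shrink to points, with $\lambda_e$ bounded.

Let $f$ be convex and not affine. Since $\Fut=0$, we may subtract an affine function and assume that $f\geq f(0)=0$. Put $m=\int_{\partial\Pi}f\,d\sigma>0$. On the triangle $\Pi_e$ spanned by $e$ and the origin, the inequality $f(rx)\leq rf(x)$ gives
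\[
\int_{\Pi_e}f=\lambda_e\int_e\int_0^1f(rx)\,r\,dr\,d\sigma(x)\leq\frac{\lambda_e}3\int_ef\,d\sigma .
\]
In particular, $\int_\Pi f\leq Cm$ with $C$ uniform. A convex function is at most its mean over any ball centered at the point. So for each $\delta>0$ there is a uniform constant $C_\delta$ with $f\leq C_\delta m$ on $(1-\delta)\Pi$. For a shrinking edge, we then have
\[
\int_{\Pi_e}f\leq\big(\lambda_e\delta+C_\delta\,\mathrm{area}(\Pi_e)\big)m .
\]
Taking first $\delta$ small and then $\Pi$ close to $\Pi_0$, we get $\int_\Pi f\leq(\frac13+o(1))m$, uniformly in $f$. Since $\sigma(\partial\Pi)/\mathrm{area}(\Pi)\to2$, it follows that $\mathcal L_\Pi(f)\geq(\frac13-o(1))m>0$. Theorem \ref{thm:toric} provides the required cscK metric.
\end{proof}

\subsection{Surfaces that do not dominate the sextic}

Call a section of a ruling \emph{non-positive} if its self-intersection is at most zero on every minimal model.

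\begin{lemma}\label{lem:fibers}
Every non-reduced fiber of a ruling of a weak del Pezzo surface is obtained, from any minimal model, by the blowups that define type $\sJ_N$.
\end{lemma}

\begin{proof}
No curve has self-intersection less than $-2$, so no center lies on a $(-2)$-curve. The first multiple component arises by blowing up a node of a reduced fiber. Both branches must be $(-1)$-curves, so they make up the whole fiber. After this blowup, the last exceptional curve is always the only $(-1)$-curve in the fiber. Each further center lies on it and on no other component.
\end{proof}

\begin{lemma}\label{lem:section}
Let $X\neq\PP^2$ be a rational surface that does not dominate $S_6$. Then $X$ has a ruling with a non-positive section $Z$. If $X$ is weak del Pezzo, we may arrange that either all fibers are reduced or $Z^2=-2$ on $X$.
\end{lemma}

\begin{proof}
By a \emph{line} in $\PP^1\times\PP^1$ we mean a fiber of either projection. Blowing up two points that are not on a common line gives $S_6$. So all base points of a morphism $X\to\PP^1\times\PP^1$ lie on one line. There are three cases.

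\emph{Case 1: $X$ does not dominate $\PP^1\times\PP^1$.} Take any ruling, and let $Z$ be the negative section of a minimal model. Its self-intersection changes in steps of one and is never zero, so it is negative on every minimal model. If there is a singular fiber, contract the components disjoint from $Z$ and perform an elementary transformation at a base point. This raises $Z^2$ by one, so $Z^2\leq-2$ on $X$.

\emph{Case 2: some morphism $X\to\PP^1\times\PP^1$ has at least two base points.} Let $Z$ be the line containing them, and take the ruling for which it is a section. Then $Z^2\leq-2$ on $X$. Suppose that $Z^2>0$ on some minimal model. By additivity, this can be achieved by changing only one fiber. Along the way there is a model with $Z^2=0$ that has a base point off $Z$ in this fiber. It also has a base point on $Z$ in another fiber. These two points are not on a common line, a contradiction.

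\emph{Case 3: $X$ dominates $\PP^1\times\PP^1$, and every such morphism has at most one base point.} We may assume that $X\neq\PP^1\times\PP^1$. Fix a morphism, and let $Z$ be either line through its base point. Suppose that $Z^2>0$ on some minimal model, and take a shortest chain of elementary transformations leading to such a model. The first step lowers $Z^2$, so the penultimate model is not the initial one. It is $\PP^1\times\PP^1$, and it has two distinct base points, which lead to its two neighbors in the chain. This is a contradiction, so both lines are non-positive.

If $X$ is weak del Pezzo and the singular fiber is non-reduced, then the other line is a multiplicity-one component of that fiber. By Lemma \ref{lem:fibers} it is a $(-2)$-curve on $X$, and we take it as $Z$ instead.
\end{proof}

\begin{lemma}\label{lem:field}
Suppose that $X\neq\PP^1\times\PP^1$ has a ruling with reduced fibers and a non-positive section $Z$. Then $\Aut^0(X)$ is not reductive.
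\end{lemma}

\begin{proof}
On a minimal model, the vertical vector fields vanishing to second order along $Z$ are the sections of a line bundle of degree $-Z^2\geq0$ on $\PP^1$. Choose a model on which $Z^2$ is largest, and a non-zero such field $\xi$.

Let $C$ be a fiber component of $X$. Change the model in that fiber alone, so that $C$ survives. The degree of the line bundle does not decrease, and the orders of $\xi$ along the other fibers are unchanged. Hence $\xi$ has no pole along $C$, and so $\xi$ is regular on $X$.

Each singular fiber allows us to raise $Z^2$ above its value on $X$. Since $Z$ is non-positive and $X\neq\PP^1\times\PP^1$, we have $Z^2<0$ on $X$. Thus $\Aut^0(X)$ preserves both the ruling and $Z$. The fiberwise translations fixing $Z$ form a normal unipotent subgroup, which contains the flow of $\xi$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
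Let $r\geq2$. A vector field on $X_r$ descends to a field on $\FF_2$ that vanishes at the base points. It therefore has the form
\[
\xi=\alpha t\partial_t+(\beta y+c_0+c_1t+c_2t^2)\partial_y .
\]
Vanishing at two points of $t=0$ gives $\beta=c_0=0$. The field also preserves the ideal $(y'^2-t',y'^4)$, which is the pushforward of $\mathcal O(-e_1-\dots-e_4)$. Modulo this ideal,
\[
\xi(y'^2-t')\equiv2c_2y'-3\alpha y'^2+2c_1y'^3 ,
\]
so $\xi=0$. Every extremal metric on $X_r$ would thus be cscK. By Theorem \ref{thm:unstable}, the surface $X_r$ is the required example of Picard number $r+6$.

Conversely, let $X$ be a rational surface with $\rho\leq7$ and no non-zero vector field. By Theorem \ref{thm:existence}, it suffices to show that $X$ dominates $S_6$. Suppose that it does not, and take $Z$ as in Lemma \ref{lem:section}. Choose a minimal model $\FF_n$ on which $Z^2=-n$ is largest. All its base points lie on $Z$. The vector fields on $\FF_n$ tangent to $Z$ form a space of dimension $n+5$.

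Perform the $\rho-2\leq5$ blowups one at a time. At each stage, the fields that have lifted are tangent to $Z$ and to every component of a singular fiber. The next center lies on one of these curves, so it imposes at most one linear condition. It imposes none if it is a node of a fiber. Since no field survives, no center is a node, and so all fibers of $X$ are reduced. This contradicts Lemma \ref{lem:field}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wdp}]
The plane and the quadric are K\"ahler--Einstein, and Theorem \ref{thm:existence} treats the surfaces that dominate $S_6$. Let $X$ be any other weak del Pezzo surface, and take a ruling and a section $Z$ as in Lemma \ref{lem:section}. If all fibers are reduced, then $X$ has no cscK metric, by Lemma \ref{lem:field} and the Matsushima--Lichnerowicz theorem.

Otherwise $Z^2=-2$, and contracting the fiber components disjoint from $Z$ gives a morphism $X\to\FF_2$. Each singular fiber allows us to raise $Z^2$ by at least one. Since $Z$ is non-positive, there are at most two singular fibers. The non-reduced ones have type $\sJ$, by Lemma \ref{lem:fibers}. If the second singular fiber is reduced, then none of its centers lies on an exceptional curve, since otherwise this fiber alone would raise $Z^2$ by two. So it has type $\sP_r$, and $r\leq2$.

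There are $8-K_X^2\leq7$ blowups in total. Placing a fiber of type $\sJ_N$ with the largest $N$ over $\infty$, we obtain an admissible presentation. Theorem \ref{thm:unstable} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:types}]
Let $K_X^2\leq3$. The $(-2)$-curves generate a subsystem $R$ of the root system $\mathrm E_6$, $\mathrm E_7$ or $\mathrm E_8$ in $K_X^\perp$. We use the Borel--de Siebenthal classification of these subsystems (see \cite[Section 8.2]{Dol}).

Suppose that $X$ does not dominate $S_6$, and take $Z$ as in Lemma \ref{lem:section}. A reduced fiber obtained by $n$ blowups is a chain, so it allows us to raise $Z^2$ by at least $n/2$. Since $Z^2\geq-2$ on $X$ and there are at least five blowups, some fiber is non-reduced. So $X$ has a presentation as in the previous proof. The section and the $(-2)$-curves in the fibers form the following diagrams.
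\[
\begin{array}{c|ccccc}
K_X^2&\Phi=\sP_0&\sP_1&\sP_2&\sJ_2&\sJ_3\\ \hline
3&\mathrm E_6&\mathrm D_5&\mathrm A_5&\mathrm A_5+\mathrm A_1&\\
2&\mathrm E_7&\mathrm E_6&\mathrm D_6&\mathrm D_6+\mathrm A_1&\mathrm A_7\\
1&\mathrm E_8&\mathrm E_7&\mathrm E_7&\mathrm E_7+\mathrm A_1&\mathrm D_8
\end{array}
\]
Every subsystem that contains one of these appears in the same row. So $R$ has one of the listed types.

Conversely, suppose that $R$ has a listed type and that $X$ dominates $S_6$. No root of $S_6$ is effective, whereas every element of $R$ is effective up to sign. The roots of $S_6$ therefore pull back to a subsystem $\mathrm A_2+\mathrm A_1$ disjoint from $R$.

Every homomorphism from the root lattice to $\Z/2$ vanishes on some root of this $\mathrm A_2$. With three exceptions, each listed subsystem is the set of roots in the kernel of such a homomorphism, which gives a contradiction. The exceptions are $\mathrm A_5\subset\mathrm E_6$, $\mathrm D_6\subset\mathrm E_7$ and $\mathrm E_7\subset\mathrm E_8$, where $R$ is the set of roots orthogonal to a root $\vartheta$. In these cases, some root of the $\mathrm A_2$ has even intersection with $\vartheta$. It is not in $R$, so it equals $\pm\vartheta$. The $\mathrm A_1$ is then orthogonal to $\vartheta$ and lies in $R$, again a contradiction. The corollary now follows from Theorem \ref{thm:wdp}.
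\end{proof}

\end{document}
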